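# COMPLETE FAMILIES OF HAMILTONIAN FORMS FOR DEGENERATE FIELD SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multimomentum formalism, a degenerate Lagrangian density is described by a family of Hamiltonian forms. For general almost regular densities, complete families have been known to exist only locally. We solve the global existence problem for an arbitrary smooth first order density. A complete family exists near the whole constraint space if and only if a single weakly associated form exists, and this happens if and only if the density is semiregular and almost regular. A right inverse of the Legendre morphism with Hölder exponent greater than 1/2 already forces these properties, and this threshold is sharp. We classify the associated forms near the constraint space. We also find exactly which ranks of the Hessian guarantee associated forms on the whole Legendre bundle when the constraint space is closed.

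**Contents**

Introduction
Bibliography
PART 1. Legendre Morphisms
PART 2. Hamiltonian Forms
PART 3. Field Models

## Introduction

Let fields be sections of a fibred manifold $Y\to X$ with coordinates $(x^\lambda,y^i)$, where $\dim X=n$. A Lagrangian density
$$L=\mathcal L(x^\lambda,y^i,y^i_\lambda)\,\omega,\qquad \omega=dx^1\wedge\dots\wedge dx^n,$$
on the jet manifold $J^1Y$ determines the Legendre morphism
$$\widehat L:J^1Y\to\Pi=\wedge^nT^*X\otimes_YTX\otimes_YV^*Y,\qquad p^\lambda_i\circ\widehat L=\partial^\lambda_i\mathcal L .$$
Its image $Q$ is the constraint space. As in [1], $L$ is called *semiregular* if the fibres of $\widehat L$ over $Q$ are connected submanifolds. It is called *almost regular* if $Q$ is an imbedded submanifold and $\widehat L:J^1Y\to Q$ is a submersion. In [2–4] the second term also includes semiregularity and closedness of $Q$.

A Hamiltonian form
$$H=p^\lambda_i\,dy^i\wedge\omega_\lambda-\mathcal H\omega,\qquad \omega_\lambda=\partial_\lambda\rfloor\omega,$$
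on an open set $U\subset\Pi$ has the momentum morphism $\widehat H:U\to J^1Y$, given by $y^i_\lambda\circ\widehat H=\partial^i_\lambda\mathcal H$. Its Hamilton equations for sections $r$ of $\Pi\to X$ are
$$\partial_\lambda r^i=\partial^i_\lambda\mathcal H,\qquad \partial_\lambda r^\lambda_i=-\partial_i\mathcal H. \tag{1}$$
When $U\supset Q$, the form $H$ is *associated* with $L$ on $U$ if
$$\widehat L\circ\widehat H|_Q=\mathrm{Id}_Q, \tag{2}$$
$$\mathcal H=p^\lambda_i\,\partial^i_\lambda\mathcal H-\mathcal L\circ\widehat H\quad\text{on } U. \tag{3}$$
It is *weakly associated* if it obeys (2), and obeys (3) at the points of $Q$. A nonempty family of such forms is *complete* if, for each solution $s$ of the Euler–Lagrange equations, $\widehat L\circ J^1s$ solves (1) for some member of the family.

Sardanashvily's main existence result [1, Section 16] gives a semiregular almost regular density a complete family of local forms near each point of $Q$. Global families are built there for affine and quadratic densities [1, Section 18]. In the later treatments [2–4], the general existence of complete families is still local. The best general global statement known to us is conditional: for a semiregular almost regular density with closed $Q$, a weakly associated form exists if and only if $J^1Y\to Q$ has a global section ([3]; [4, Theorem 9.12]).

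We prove the following.

* The global section always exists. Every semiregular almost regular density has a global complete family, indexed by the connections on $Y$. Its members are associated with $L$ near the whole of $Q$. If $Q$ is closed, they are defined and weakly associated on all of $\Pi$ (Theorem 4.2).
* No other smooth density has even one weakly associated form. Relation (2) alone, with $\widehat H$ of Hölder exponent greater than $1/2$, forces $L$ to be semiregular and almost regular. Exponent $1/2$ does not (Theorem 2.2 and Example 2.3).
* Germs along $Q$ of associated forms are in bijection with sections of $J^1Y\to Q$ (Theorem 3.4).
* Let $N$ be the number of velocities $y^i_\lambda$, and let $Q$ be closed. An associated form on all of $\Pi$ is guaranteed exactly when the Hessian has rank $0$, $1$ or $N$. For every other rank there is a polynomial counterexample (Theorem 6.3).

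Several ingredients come from earlier work. Lemma 1.1 is the classical lemma on degenerate gradient maps due to Chern and Lashof [5] and Hartman and Nirenberg [6]. That the fibres of an almost regular Legendre map lie in affine subspaces is visible in the resolution of the identity of [7, 8]; compare also [9]. Equation (3) is a Clairaut equation, whose envelope solutions for singular Lagrangians were studied in coordinates by Duplij [10]. Hölder thresholds which force smoothness of a gradient with a smooth graph occur in [11], in a situation that corresponds to an injective Legendre morphism. The convex case of Proposition 5.2 and Example 6.1 are suggested by Sacksteder's cylinder theorem and by his noncylindrical hypersurface [12].

## Bibliography

1. G. Sardanashvily, *Five lectures on the jet manifold methods in field theory*, arXiv preprint (November 1994).
2. G. Giachetta, L. Mangiarotti and G. Sardanashvily, *Covariant Hamiltonian field theory*, hep-th/9904062.
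3. G. Sardanashvily, *Constraints in polysymplectic (covariant) Hamiltonian formalism*, math-ph/0008024.
4. G. Sardanashvily, *Polysymplectic Hamiltonian field theory*, arXiv:1505.01444.
5. S. S. Chern and R. K. Lashof, Amer. J. Math. **79** (1957) 306.
6. P. Hartman and L. Nirenberg, Amer. J. Math. **81** (1959) 901.
7. C. Batlle, J. Gomis, J. M. Pons and N. Román-Roy, J. Math. Phys. **27** (1986) 2953.
8. X. Gràcia, *Fibre derivatives: some applications to singular lagrangians*, math-ph/0007038.
9. W. M. Tulczyjew and P. Urbański, *A slow and careful Legendre transformation for singular Lagrangians*, math-ph/9909029.
10. S. Duplij, *Constrained systems and the Clairaut equation*, arXiv:0804.2673.
11. A. Bhattacharya and W. J. Ogden, *Optimal regularity for Hölder continuous Hamiltonian stationary Lagrangian graphs*, arXiv:2510.22756.
12. R. Sacksteder, Amer. J. Math. **82** (1960) 609.
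13. V. Guillemin and A. Pollack, *Differential Topology* (Prentice-Hall, 1974).

## Part 1. LEGENDRE MORPHISMS

As in [1], $X$ and $Y$ are connected, Hausdorff and second-countable, and $L$ is smooth on all of $J^1Y$. Maps are smooth unless another regularity is stated. Any $n\ge1$ is allowed.

The bundle $J^1Y\to Y$ is affine, modelled on the vector bundle $E=T^*X\otimes_YVY$ of rank $N$. The pairing $p^\lambda_iu^i_\lambda\,\omega$ of $\Pi$ with $E$ is nondegenerate, and annihilators refer to it. In a chart we write points of $J^1Y$ as $z=(y,v)$ and points of $\Pi$ as $(y,p)$, where $y\in Y$ and $v,p\in\mathbb R^N$. Put
$$\pi=\frac{\partial\mathcal L}{\partial v},\qquad a=\frac{\partial^2\mathcal L}{\partial v\,\partial v},\qquad K_z=\operatorname{Ker}a(z).$$
The Hessian $a(z):E_y\to\Pi_y$ is the derivative of $\widehat L$ along the fibre over $y$. Therefore $\widehat L$ has rank $\dim Y+\operatorname{rank}a(z)$ at $z$. Since $a(z)$ is symmetric, its image is $\operatorname{Ann}K_z$.

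### 1. Affine fibres

We begin with the lemma of [5, 6], and include a proof of the form we need.

**Lemma 1.1.** Let the Hessian of a smooth function $f$ on $\mathbb R^N$ have rank at most $k$ everywhere. Let it have rank $k$ and kernel $K$ at $v_0$. Then $df$ is constant on the whole affine space $v_0+K$, and the Hessian has kernel $K$ at every point of this space.

*Proof.* Take linear coordinates $v=(u,w)\in\mathbb R^k\times\mathbb R^{N-k}$ with $K=\{u=0\}$. The block $f_{uu}(v_0)$ is invertible.

Near any point where $f_{uu}$ is invertible, the map $\chi(u,w)=(f_u,w)$ defines coordinates $(\xi,w)$ on a product of balls. In these coordinates $df=(\xi,f_w)$. The bound on the rank forces $f_w=g(\xi)$ for some function $g$. Hence
$$d(\xi\cdot u-f)=u\cdot d\xi-g(\xi)\cdot dw.$$
It follows that $\xi\cdot u-f=e(\xi)-g(\xi)\cdot w$ for some function $e$, and that $u=\partial_\xi(e-g\cdot w)$. Thus the local inverse of $\chi$ is affine in $w$.

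Apply this at $v_0$, with $\chi(v_0)=(\xi_0,w_0)$. Extend the local inverse, affinely in $w$, to a map $\Theta(\xi,w)$ defined for $\xi$ near $\xi_0$ and all $w$. Let $T$ be the set of those $w'$ for which
$$df(\Theta(\xi,w))=(\xi,g(\xi)) \tag{4}$$
holds on a neighborhood of $(\xi_0,w')$. This set is open and contains $w_0$.

To see that $T$ is closed, let $w_j\in T$ tend to $w_*$. Differentiating (4) in $\xi$ gives $f_{uu}\,\partial_\xi u=I$ at $(\xi_0,w_j)$, where $u$ is the first component of $\Theta$. In the limit, $f_{uu}$ is invertible at $v_*=\Theta(\xi_0,w_*)$, and $\chi(v_*)=(\xi_0,w_*)$. The local construction at $v_*$ now gives maps $\Theta_*$ and $g_*$ which obey (4) near $(\xi_0,w_*)$.

For large $j$, both $\Theta$ and $\Theta_*$ invert $\chi$ near $(\xi_0,w_j)$, with values close to $v_*$. So they agree there, and $g=g_*$ near $\xi_0$. Being affine in $w$, they agree for $\xi$ near $\xi_0$ and all $w$. Hence $w_*\in T$, and $T=\mathbb R^{N-k}$.

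The points $\Theta(\xi_0,w)$ form an affine space of dimension $N-k$ through $v_0$. On it $df$ is constant and $f_{uu}$ is invertible. Its direction space is therefore the kernel of the Hessian at each of its points, including $v_0$. □

Let $k$ be the maximum of $\operatorname{rank}a$ on $J^1Y$. For a point $z$ of rank $k$, we call
$$\ell(z)=z+K_z$$
the *leaf* through $z$. By Lemma 1.1, a leaf consists of points of rank $k$, the morphism $\widehat L$ is constant on it, and two leaves which meet coincide.

**Proposition 1.2.** If $L$ is semiregular and almost regular, the fibres of $J^1Y\to Q$ are the leaves, and $J^1Y\to Q$ is an affine bundle.

*Proof.* The Hessian has constant rank $k=\dim Q-\dim Y$. A fibre of $\widehat L$ is a connected manifold of dimension $N-k$. It is partitioned into leaves, which have the same dimension and so are open in it. Hence it is a single leaf. Denote its direction space by $K_q$, where $q\in Q$.

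A surjective submersion has local sections $\psi$. The formula $K_q=\operatorname{Ker}a(\psi(q))$ shows that the spaces $K_q$ form a smooth vector bundle $K\to Q$. The maps $z\mapsto z-\psi(\widehat L(z))$ identify $J^1Y$ locally over $Q$ with $K$, and they differ from each other by translations. □

We can now write down global sections. Fix a positive-definite fibre metric on $E$. For a connection $\Gamma:Y\to J^1Y$ and a point $q\in Q$ over $y$, let $\Psi_\Gamma(q)$ be the point of $\widehat L^{-1}(q)$ nearest to $\Gamma(y)$. In terms of a local section $\psi$,
$$\Psi_\Gamma(q)=\psi(q)+\operatorname{pr}_{K_q}\big(\Gamma(y)-\psi(q)\big), \tag{5}$$
where $\operatorname{pr}$ denotes orthogonal projection. Thus $\Psi_\Gamma$ is a smooth global section of $J^1Y\to Q$, and
$$\Psi_\Gamma\circ\widehat L\circ\Gamma=\Gamma. \tag{6}$$

### 2. Right inverses

In this Section $L$ is arbitrary, and $Q$ is merely a subset of $\Pi$ with the induced topology. We suppose that there is a map $\Psi:Q\to J^1Y$ with $\widehat L\circ\Psi=\mathrm{Id}_Q$ such that, near each point of $Q$, one has in coordinates
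$$|\Psi(q)-\Psi(q')|\le C|q-q'|^\alpha,\qquad \alpha>\tfrac12. \tag{7}$$
Such a map is continuous and covers the identity of $Y$. Put $R=\Psi\circ\widehat L$.

**Lemma 2.1.** At every point of $\Psi(Q)$, the rank of the Hessian equals its maximum on $J^1Y$.

*Proof.* We first show that
$$\operatorname{Im}a(z)\subset\operatorname{Im}a(R(z)),\qquad z\in J^1Y. \tag{8}$$
Let $z=(y,v)$ and $u\in\mathbb R^N$. Put $p_t=\pi(y,v+tu)$ and $(y,v_t)=\Psi(y,p_t)$. By (7), $|v_t-v_0|^2=O(|t|^{2\alpha})=o(|t|)$. Since also $p_t=\pi(y,v_t)$, two Taylor expansions give
$$t\,a(z)u+o(|t|)=p_t-p_0=a(R(z))(v_t-v_0)+o(|t|).$$
Divide by $t$ and let $t\to0$. The subspace $\operatorname{Im}a(R(z))$ is closed, so (8) follows.

Next we show that $\operatorname{rank}(a\circ\Psi)$ is locally constant on $Q$. Suppose it is not. The rank is lower semicontinuous, so there are points $q_j=(y_j,p_j)\to q$ of $Q$ such that the rank at $\Psi(q_j)=(y_j,v_j)$ exceeds the rank at $\Psi(q)$. Then the symmetric matrices $a(y_j,v_j)$ have nonzero eigenvalues $\sigma_j\to0$. Let $e_j$ be corresponding unit eigenvectors.

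Choose $M>0$ such that
$$|\pi(y,v+u)-\pi(y,v)-a(y,v)u|\le M|u|^2 \tag{9}$$
for $(y,v)$ near $\Psi(q)$ and small $u$. Put
$$p'_j=\pi\Big(y_j,\;v_j+\frac{\sigma_j}{2M}e_j\Big).$$
For large $j$, inequality (9) yields
$$(p'_j-p_j)\cdot e_j\ge\frac{\sigma_j^2}{4M},\qquad |p'_j-p_j|\le\frac{3\sigma_j^2}{4M}. \tag{10}$$

The point $(y_j,p'_j)$ belongs to $Q$. Write $\Psi(y_j,p'_j)=(y_j,v_j+u_j)$. By (7) and (10),
$$|u_j|=O(|\sigma_j|^{2\alpha})=o(|\sigma_j|).$$
We have $p'_j=\pi(y_j,v_j+u_j)$. So (9) and the symmetry of $a$ give
$$(p'_j-p_j)\cdot e_j\le|\sigma_j||u_j|+M|u_j|^2=o(\sigma_j^2),$$
which contradicts (10).

The set $Q$ is connected, being a continuous image of $J^1Y$. Hence the rank is constant on $\Psi(Q)$, and by (8) this constant is the maximal rank. □

**Theorem 2.2.** If $\widehat L:J^1Y\to Q$ has a right inverse satisfying (7), then $L$ is semiregular and almost regular.

*Proof.* Let $k$ be the maximal rank. The points of rank $k$ form an open set, on which $K_z$ depends smoothly on $z$. By Lemma 2.1, this set contains the image of $R$. Consider
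$$J_0=\{z:\ z\in\ell(R(z))\}=\{z:\ a(R(z))(z-R(z))=0\}.$$
This set is closed and contains $\Psi(Q)$. We prove that it is open.

Let $z=(y,v)\in J_0$ and $z'=R(z)=(y,v')$. Then $z$ has rank $k$ and $v'-v\in K_z$. By the rank theorem, $z'$ has a neighborhood $O$, consisting of points of rank $k$, in which the fibres of $\widehat L$ are connected manifolds of dimension $N-k$. The leaves partition such a fibre into open subsets. Therefore two points of $O$ with the same image under $\widehat L$ lie on the same leaf.

For $z_1$ near $z$, put
$$z_2=z_1+\operatorname{pr}_{K_{z_1}}(v'-v)\in\ell(z_1),$$
with the projection taken in the chart. As $z_1\to z$, both $z_2$ and $R(z_1)$ tend to $z'$. Both have the image $\widehat L(z_1)$. So for $z_1$ close to $z$,
$$\ell(z_1)=\ell(z_2)=\ell(R(z_1)),$$
that is, $z_1\in J_0$.

Since $J^1Y$ is connected, $J_0=J^1Y$. Hence the Hessian has rank $k$ everywhere, and $\widehat L^{-1}(q)=\ell(\Psi(q))$ for all $q\in Q$. In particular, $L$ is semiregular.

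Finally, let $q\in Q$. By the rank theorem, $\Psi(q)$ has a neighborhood $O$ such that $\widehat L(O)$ is an imbedded submanifold of dimension $\dim Y+k$. By continuity, there is an open set $U\ni q$ of $\Pi$ with $\Psi(Q\cap U)\subset O$. Then $Q\cap U=\widehat L(O)\cap U$. So $Q$ is an imbedded submanifold whose dimension is the rank of $\widehat L$, and $L$ is almost regular. □

**Example 2.3.** The density of the last example in [1, Section 16] shows that the exponent in (7) cannot be lowered to $1/2$. On $\mathbb R^3\to\mathbb R^2$, take
$$\mathcal L=\tfrac13(y_1)^3+\tfrac12(y_2)^2 .$$
Here $Q=\{p^1\ge0\}$, and $L$ is neither semiregular nor almost regular. Yet the function
$$\mathcal H=\tfrac23\max(p^1,0)^{3/2}+\tfrac12(p^2)^2$$
satisfies (2) and (3) on all of $\Pi$, and its first derivatives are locally Hölder with exponent $1/2$. The two forms given in [1] for this density have the same singularity at $p^1=0$, so they do not conflict with Theorem 2.2. □

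## Part 2. HAMILTONIAN FORMS

We use two facts from [1, Section 13]. First, the Hamiltonian forms on an open set $U\subset\Pi$ make up an affine space over the horizontal densities on $U$. Second, each morphism $\Phi:U\to J^1Y$ over $Y$ defines the Hamiltonian form
$$H_\Phi=p^\lambda_i\,dy^i\wedge\omega_\lambda-p^\lambda_i\Phi^i_\lambda\,\omega .$$
In particular, a connection $\Gamma$ defines a form $H_\Gamma$ on $\Pi$. Below, $d_F$ denotes differentiation along the fibres over $Y$, and $p$ also stands for a point of $\Pi$.

### 3. Associated forms near the constraint space

In this Section, $L$ is semiregular and almost regular, with Hessian of rank $k$. The projection $Q\to Y$ is a submersion, because $J^1Y\to Y$ factors through it. Its fibres $Q_y$ have dimension $k$, and
$$T_qQ_y=\operatorname{Im}a(z)=\operatorname{Ann}K_q,\qquad z\in\widehat L^{-1}(q).$$

Given a global section $\Psi$ of $J^1Y\to Q$, put
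$$W_q=d_F\Psi(T_qQ_y)\subset E_y,\qquad D_q=\operatorname{Ann}W_q\subset\Pi_y .$$

**Lemma 3.1.** The spaces $D_q$ form a vector bundle $D\to Q$, and
$$\Pi_y=T_qQ_y\oplus D_q. \tag{11}$$
The map
$$\varepsilon_\Psi:D\to\Pi,\qquad(q,\xi)\mapsto q+\xi, \tag{12}$$
takes an open neighborhood $D_0$ of the zero section diffeomorphically onto an open neighborhood $U_0$ of $Q$.

*Proof.* Differentiating $\widehat L\circ\Psi=\mathrm{Id}_Q$ gives $a\circ d_F\Psi=\mathrm{Id}$ on $T_qQ_y$. Hence $\dim W_q=k$ and $E_y=K_q\oplus W_q$. Passing to annihilators gives the first assertion.

By (11), $\varepsilon_\Psi$ has an invertible differential along the zero section, which it maps diffeomorphically onto the imbedded submanifold $Q$. A map with these two properties along a submanifold is a diffeomorphism of a neighborhood of that submanifold onto an open set. This is the inverse function theorem for noncompact submanifolds [13, Chapter 1, §8]. □

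**Proposition 3.2.** There is a Hamiltonian form $H$, associated with $L$ on $U_0$, such that $\widehat H|_Q=\Psi$.

*Proof.* Define $P_0:U_0\to Q$ by $P_0(q+\xi)=q$ for $(q,\xi)\in D_0$. This is a retraction over $Y$. Put $\Phi=\Psi\circ P_0$ and $H=H_\Phi+L\circ\Phi$, so that
$$\mathcal H=p\cdot\Phi-\mathcal L\circ\Phi. \tag{13}$$
Since $\widehat L\circ\Phi=P_0$, for every $\eta\in\Pi_y$ we have
$$d_F\mathcal H(\eta)=\eta\cdot\Phi+(p-P_0(p))\cdot d_F\Psi\big(d_FP_0(\eta)\big).$$
The last term pairs an element of $D_{P_0(p)}$ with an element of $W_{P_0(p)}$, so it vanishes. Thus $\widehat H=\Phi$. Now (13) becomes (3), and (2) holds because $P_0|_Q=\mathrm{Id}_Q$. □

There is no other freedom in the choice of an associated form, as we now show.

**Lemma 3.3.** Let $H$ be associated with $L$ on $U$, and put $P=\widehat L\circ\widehat H$. Let $p\in U$ and $q=P(p)$. Then $\widehat H$ and $P$ are constant on the points $q+t(p-q)$, as $t$ ranges over any interval in $[0,\infty)$ which contains $1$ and for which these points lie in $U$.

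*Proof.* Differentiation of (3) in the momenta gives
$$(p-P(p))\cdot d_F\widehat H(\eta)=0,\qquad\eta\in\Pi_y. \tag{14}$$
The matrix of $d_F\widehat H$ is the Hessian of $\mathcal H$ and is symmetric. Hence $d_F\widehat H(p-P(p))=0$.

So $\widehat H$, and with it $P$, is constant along the integral curves of the vertical vector field $p\mapsto p-P(p)$. The integral curve through $p$ therefore solves $\dot c=c-q$. It equals $q+e^\tau(p-q)$ for as long as this point stays in $U$. The endpoint $t=0$ is covered by continuity. □

**Theorem 3.4.** The assignment $H\mapsto\widehat H|_Q$ is a bijection from the germs along $Q$ of associated Hamiltonian forms onto the global sections of $J^1Y\to Q$. Consequently, these germs form a nonempty affine space modelled on the sections of $K\to Q$.

*Proof.* The assignment is surjective by Proposition 3.2.

Let $H$ be associated with $L$ on $U$, and put $\Psi=\widehat H|_Q$. By (2), $P=\widehat L\circ\widehat H$ is a retraction of $U$ onto $Q$ over $Y$. Let $U'$ consist of the points $p$ such that the segment from $P(p)$ to $p$ lies in $U$ and $d_FP$ at $p$ is onto $T_{P(p)}Q_y$. This is an open neighborhood of $Q$.

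By Lemma 3.3, $\widehat H=\Psi\circ P$ on $U'$. Substituting this into (14), we get $p-P(p)\in D_{P(p)}$. Hence
$$j(p)=\big(P(p),\,p-P(p)\big) \tag{15}$$
is a smooth map $U'\to D$ with $\varepsilon_\Psi\circ j=\mathrm{Id}$, and it takes $Q$ to the zero section.

The map $\varepsilon_\Psi$ is injective on $D_0$. So $P=P_0$ on the neighborhood $j^{-1}(D_0)$ of $Q$. There $\widehat H=\Psi\circ P_0$, and (3) shows that $H$ is the form (13). This proves injectivity. The last assertion follows from Proposition 1.2 and formula (5). □

### 4. Complete families

We first recall how solutions correspond; compare [1, Propositions 16.10 and 16.11].

**Lemma 4.1.** Let $H$ be associated with $L$ near $Q$. Let $r$ be a section of $\Pi\to X$ with values in $Q$, and let $s$ be its projection to $Y$. Then $r$ solves (1) if and only if $\widehat H\circ r=J^1s$ and $s$ solves the Euler–Lagrange equations.

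*Proof.* The first equation in (1) reads $\widehat H\circ r=J^1s$. By (2), it implies $r=\widehat L\circ J^1s$. Differentiating (3) in $y^i$ gives
$$\partial_i\mathcal H=-(\partial_i\mathcal L)\circ\widehat H+(p-\pi\circ\widehat H)\cdot\partial_i\widehat H,$$
and the last term vanishes on $Q$. Given the first equation in (1), the second therefore becomes
$$\partial_\lambda(\partial^\lambda_i\mathcal L\circ J^1s)=\partial_i\mathcal L\circ J^1s .\qquad\square$$

Put
$$\Pi_L=\Pi\setminus(\overline Q\setminus Q).$$
This set equals $\Pi$ when $Q$ is closed. It contains the domain $U$ of any weakly associated form. Indeed, by (2), $Q$ is the fixed point set of $\widehat L\circ\widehat H$ in $U$, and so it is closed in $U$.

**Theorem 4.2.** For an arbitrary smooth Lagrangian density $L$ on $J^1Y$, the following conditions are equivalent.

(i) The map $\widehat L:J^1Y\to Q$ has a right inverse which is locally Hölder with exponent greater than $1/2$.

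(ii) The density $L$ is semiregular and almost regular.

(iii) The space $Q$ is an imbedded submanifold, and $J^1Y\to Q$ is an affine bundle.

(iv) A weakly associated Hamiltonian form exists on some neighborhood of $Q$.

(v) The set $\Pi_L$ is open and carries a complete family of weakly associated Hamiltonian forms $H[\Gamma]$, indexed by the connections $\Gamma$ on $Y\to X$. Each member is associated with $L$ on a neighborhood of the whole of $Q$.

*Proof.* The implication (v) ⇒ (iv) is immediate. For (iv) ⇒ (i), take $\widehat H|_Q$, which is locally Lipschitz. Theorem 2.2 gives (i) ⇒ (ii). Proposition 1.2 gives (ii) ⇒ (iii), and the converse is clear. It remains to prove (ii) ⇒ (v).

An imbedded submanifold is locally closed. Hence $\Pi_L$ is open and $Q$ is closed in it. Given $\Gamma$, apply Proposition 3.2 to the section $\Psi_\Gamma$ of (5). We obtain an associated form $H$ on a neighborhood $U_0$ of $Q$. Choose a smooth function $\beta$ on $\Pi_L$, with support in $U_0$ and equal to $1$ near $Q$. Set
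$$H[\Gamma]=H_\Gamma+\beta\,(H-H_\Gamma).$$
This is a Hamiltonian form on $\Pi_L$ which equals $H$ near $Q$.

Let $s$ be a solution of the Euler–Lagrange equations on $X$. Its image is a closed imbedded submanifold of $Y$, over which $J^1s$ defines a section of the affine bundle $J^1Y\to Y$. A partition of unity extends this section to a connection $\Gamma$ with $\Gamma\circ s=J^1s$. Put $r=\widehat L\circ J^1s$. By (6),
$$\widehat{H[\Gamma]}\circ r=\Psi_\Gamma\circ\widehat L\circ\Gamma\circ s=J^1s.$$
By Lemma 4.1, $r$ solves the Hamilton equations for $H[\Gamma]$. □

The neighborhood on which $H[\Gamma]$ satisfies (3) depends on $\Gamma$ in this construction, and we do not claim that it can be chosen uniformly. This does not affect solutions lying in $Q$. Section 6 shows that the neighborhood cannot in general be all of $\Pi$.

**Remark.** For closed $Q$, it is shown in [3] that a section $\overline s$ of $J^1Y\to X$ solves the Cartan equations exactly when $\widehat L\circ\overline s$ solves the constrained Hamilton equations on $Q$. That result assumes (ii) and the existence of a global section of $J^1Y\to Q$. The second assumption can now be dropped. Every solution $r$ of the constrained equations has the global lift $\Psi_\Gamma\circ r$ solving the Cartan equations. □

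## Part 3. FIELD MODELS

The affine and quadratic models of [1] have forms which satisfy (3) everywhere on $\Pi$. We now determine how far this property extends. By Section 4, it requires $L$ to be semiregular and almost regular, with $Q$ closed. We assume these conditions throughout this Part.

### 5. Associated forms on the whole Legendre bundle

**Proposition 5.1.** A section $\Psi$ of $J^1Y\to Q$ equals $\widehat H|_Q$ for a form $H$ associated with $L$ on all of $\Pi$ if and only if the map $\varepsilon_\Psi$ of (12) is a diffeomorphism of $D$ onto $\Pi$.

*Proof.* If $\varepsilon_\Psi$ is a diffeomorphism, take $D_0=D$ in Proposition 3.2.

Conversely, let $H$ be associated on $\Pi$. Let $p\in\Pi$ and $q=P(p)$. By Lemma 3.3, $P$ takes the value $q$ on the whole ray $q+t(p-q)$, $t\ge0$. For small $t$, this ray lies in the set $U'$ from the proof of Theorem 3.4. Hence $p-q\in D_q$. So (15) defines a smooth map $j:\Pi\to D$ with $\varepsilon_\Psi\circ j=\mathrm{Id}_\Pi$.

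Now let $\xi\in D_q$. Since $P=P_0$ near $Q$, we have $P(q+t\xi)=q$ for small $t>0$. Lemma 3.3 extends this equality to $t=1$. Hence $j\circ\varepsilon_\Psi=\mathrm{Id}_D$. □

**Proposition 5.2.** Suppose that the kernel of the Hessian does not depend on the velocities. Then $L$ has a complete family of forms associated with it on all of $\Pi$. The supposition holds in each of the following cases:

(a) $L$ is affine or quadratic in the velocities;

(b) $L$ is convex or concave on each fibre of $J^1Y\to Y$;

(c) the Hessian has rank $0$, $1$ or $N$.

*Proof.* Denote the kernel over $y$ by $K_y$. The manifold $Q_y$ is connected, being the image of an affine space, and all its tangent spaces equal $\operatorname{Ann}K_y$. It is therefore an open subset of an affine space parallel to $\operatorname{Ann}K_y$. Being closed, it is this whole affine space.

The section $\Psi_\Gamma$ maps $Q_y$ into $\Gamma(y)+K_y^\perp$. Thus $W_q=K_y^\perp$, and $D_q=\operatorname{Ann}K_y^\perp$ does not depend on $q\in Q_y$. By (11), the map $\varepsilon_{\Psi_\Gamma}$ is an affine isomorphism over each $y$, and so it is a diffeomorphism. Proposition 5.1 gives associated forms on $\Pi$. Their completeness follows as in Theorem 4.2.

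In case (a), the Hessian itself does not depend on the velocities.

In case (b), let $f=\pm\mathcal L(y,\cdot)$ be convex, and let $u$ lie in the kernel of its Hessian at $v_0$. By Lemma 1.1 and convexity,
$$f(v_0)+t\,df(v_0)\cdot u=f(v_0+tu)\ge f(v)+df(v)\cdot(v_0+tu-v)$$
for all $v$ and all real $t$. The coefficients of $t$ must agree, so $df(v)\cdot u$ does not depend on $v$. Hence $u$ lies in the kernel at every $v$.

In case (c), ranks $0$ and $N$ are trivial. For rank $1$, the only nonzero eigenvalue keeps its sign on each fibre, and (b) applies. □

### 6. A polynomial model

This Section treats the remaining ranks.

**Example 6.1.** Let $Y=\mathbb R^n\times\mathbb R^m\to\mathbb R^n$, $N=nm$ and $2\le k\le N-1$. Number the velocities $v_1,\dots,v_N$ and the conjugate momenta $p_1,\dots,p_N$. Write $t=v_3$ and set
$$\mathcal L=v_1t^2+v_2(t^4+t)+\frac12\sum_{A=4}^{k+1}v_A^2 . \tag{16}$$
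The Legendre morphism is
$$p_1=t^2,\qquad p_2=t^4+t,\qquad p_3=2tv_1+(4t^3+1)v_2,$$
$$p_A=v_A\quad(4\le A\le k+1),\qquad p_A=0\quad(A>k+1).$$
We have $t=p_2-p_1^2$, and the coefficients $2t$ and $4t^3+1$ never vanish together. Therefore
$$Q=\{\varphi=0,\ p_A=0\text{ for }A>k+1\},\qquad\varphi=p_1-(p_2-p_1^2)^2 .$$
On $Q$ one has $d\varphi=(4t^3+1)\,dp_1-2t\,dp_2\ne0$. So $Q$ is a closed imbedded subbundle, with global fibre coordinates $(t,p_3,\dots,p_{k+1})$. In these coordinates $\widehat L$ is a submersion whose fibres are affine spaces. Thus (16) is semiregular and almost regular, with Hessian of rank $k$. □

**Proposition 6.2.** No Hamiltonian form is associated with the density (16) on all of $\Pi$.

*Proof.* Let $\Psi$ be any section of $J^1Y\to Q$, and let $q\in Q_y$. The subspace $\{p_A=0,\ A>k+1\}$ of $\Pi_y$ contains $T_qQ_y$ as a hyperplane. By (11), it contains a vector $b\in D_q$ with $d\varphi_q(b)\ne0$.

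Consider the polynomial $F(\tau)=\varphi(q+\tau b)$. It has degree $4$ if $b_1\ne0$. If $b_1=0$, then $b_2\neq0$ and it has degree $2$. In both cases $\tau=0$ is a simple root. So $F(\tau)/\tau$ has odd degree and a nonzero constant term, and it has a real root $\tau_1\ne0$.

Then $q+\tau_1b\in Q$, and
$$\varepsilon_\Psi(q,\tau_1b)=\varepsilon_\Psi(q+\tau_1b,0).$$
Thus $\varepsilon_\Psi$ is never injective, and Proposition 5.1 gives the assertion. □

Propositions 5.2 and 6.2 together give the following result.

**Theorem 6.3.** Fix the base dimension $n$, the fibre dimension $m$ and an integer $0\le k\le N=nm$. Consider the semiregular almost regular densities with closed constraint space and Hessian of rank $k$.

(i) If $k\in\{0,1,N\}$, each of them has a complete family of Hamiltonian forms associated with it on the whole Legendre bundle.

(ii) If $2\le k\le N-1$, there is a polynomial one which has no associated Hamiltonian form on the whole Legendre bundle. □

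In particular, condition (v) of Theorem 4.2 cannot be strengthened by requiring relation (3) on all of $\Pi_L$, even for a single member of the family.
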